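# A short proof that the HKR map of a graded manifold is a Batalin–Vilkovisky isomorphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cattaneo, Fiorenza and Longoni proved that, on a graded manifold with closed body and a Berezinian volume, the Hochschild–Kostant–Rosenberg (HKR) map is an isomorphism of Batalin–Vilkovisky (BV) algebras. We give a short proof that assumes neither an HKR theorem nor the existence of either BV structure. The Leibniz rule for the Gerstenhaber bracket, applied to a globally defined Euler operator, shows that the map is bijective. Connes' operator anticommutes with contraction by functions, and the BV identities follow by induction on arity.

## 1. Introduction

### Previous results

The HKR theorem is due to [HKR] for regular affine algebras and to Vey [V] for multidifferential operators on ordinary manifolds. The theorem considered here is the main result of Cattaneo, Fiorenza and Longoni [CFL, Theorem 5.3]. Their proof compares two BV operators on vector fields, after drawing on three substantial inputs.

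1. **The graded HKR theorem** of Cattaneo and Felder [CF, Lemma A.2]. Its proof passes to complexes of principal symbols, identifies their cohomology with Ext groups over a graded polynomial algebra, and computes these by a Koszul resolution. Recent work such as [LSX] also relies on this lemma.
2. **The theorem of Tradler and Menichi** [T, M] that Connes' operator satisfies the BV identity up to homotopy.
3. **The complex of integral forms** [DM], which supplies the BV operator on multivector fields. Other constructions are in [K, KSM].

There are other approaches to the first input. De Wilde and Lecomte [DWL] construct a homotopy in local coordinates, which Getzler [Gz] develops for graded symmetric algebras. Dippell, Esposito, Schnitzer and Waldmann [DESW] construct a global homotopy on ordinary manifolds, using a connection, a symbol calculus, a van Est double complex and homological perturbation. On ordinary manifolds, the relation between the cyclic structure and the divergence is studied in [S, W].

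### What is new

The contribution is a proof that replaces all three inputs by two observations about contraction with a function, $\iota_f=-\{f,\cdot\}$.

* A dual basis for the vector fields defines a global operator $E$ that multiplies a cochain by its order, up to terms of lower order. In cohomology, the Leibniz rule expresses $E$ through contractions. This proves the HKR theorem by induction, without a resolution, connection, symbol complex or spectral sequence.
* Connes' operator anticommutes with $\iota_f$ on cochains, by a count of cyclic words. This reduces the BV axioms to the two basic identities for the divergence of a vector field. No homotopy for the BV identity is needed.

The first observation is a global, cohomological form of the Euler identity of De Wilde and Lecomte; see the remark in §3. Following Willwacher [W], we work modulo total divergences instead of integrating. This avoids convergence questions when there are even coordinates of nonzero degree.

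Beyond elementary calculus on graded manifolds, we use only the classical Gerstenhaber structures, which are needed to state the theorem, and one elementary identity for the cyclic shift, recalled in Lemma 3.

## 2. Setting and statement

Let $N$ be a finite-dimensional graded manifold with closed body and Berezinian volume $v$. Let $A=C^\infty(N)$, and let $L$ be the $A$-module of vector fields.

**Signs.** Our objects have an *arity* and an *internal degree* $|\cdot|$. We display the signs that come from arity. In multilinear formulas, the Koszul sign $(-1)^{|u||w|}$ for interchanging two symbols $u,w$ is understood [DM, Chapter 1]. In the computations with a dual basis we display these signs too.

**Divergence.** Define $\operatorname{div}X$ by $\mathcal L_Xv=(\operatorname{div}X)v$. Then

$$
\operatorname{div}(fX)=f\operatorname{div}X+Xf,\qquad
\operatorname{div}[X,Y]=X\operatorname{div}Y-Y\operatorname{div}X. \tag{1}
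$$

In a chart with $v=\rho\,[dz]$ and $Y=\sum Y^i\partial_i$, the usual formula for the divergence is the operator identity

$$
\rho\,(Y+\operatorname{div}Y)=\sum_i\pm\,\partial_i\circ(\rho Y^i). \tag{2}
$$

**The two Gerstenhaber algebras.** Let $\mathcal V=\bigoplus_n\Lambda^n_AL$ be the algebra of multivector fields. Its Schouten bracket is determined by $\{X,f\}=Xf$ and $\{X,Y\}=[X,Y]$.

Write the cup product of multilinear maps as

$$
(PQ)(a_1,\dots,a_{p+q})=P(a_1,\dots,a_p)\,Q(a_{p+1},\dots,a_{p+q}).
$$

Put $\mathcal D^0=A$. The space $\mathcal D^n$ of multidifferential operators of arity $n$ is spanned by the products $fP_1\cdots P_n$, where $f\in A$ and each $P_i$ is a possibly empty composite of vector fields. Let $F_m\subset\mathcal D$ be the span of those products that contain at most $m$ vector fields in total, with $F_{-1}=0$.

For $P\in\mathcal D^p$ and $Q\in\mathcal D^q$, let $P\circ_iQ$ denote substitution of $Q$ into the $i$th slot of $P$, and set

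$$
P\circ Q=\sum_{i=1}^p(-1)^{(i-1)(q-1)}P\circ_iQ,\qquad
\{P,Q\}=(-1)^{(p-1)(q-1)}P\circ Q-Q\circ P.
$$

Let $\mu_n(a_1,\dots,a_n)=a_1\cdots a_n$. The Hochschild differential is $\delta=\{\mu_2,\cdot\}$. Its cohomology is denoted by $\mathcal H$.

By Gerstenhaber [G], the bracket is a graded Lie bracket for the shifted arity, and $\delta$ is a derivation of both operations. On $\mathcal H$, as on $\mathcal V$, the product is graded commutative and the Leibniz rule holds:

$$
\{\alpha,\beta\gamma\}=\{\alpha,\beta\}\gamma+(-1)^{(p-1)q}\beta\{\alpha,\gamma\}. \tag{3}
$$

Here and below, $\alpha$ and $\beta$ have arities $p$ and $q$. Gerstenhaber's homotopies are sums of substitutions, so they preserve $\mathcal D$.

The HKR map is the identity on $A$ and is otherwise given by

$$
\operatorname{hkr}(X_1\wedge\dots\wedge X_n)=\frac1{n!}\sum_{\sigma\in S_n}\operatorname{sgn}(\sigma)\,X_{\sigma(1)}\cdots X_{\sigma(n)}.
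$$

Functions and vector fields are cocycles, so it induces a map $\varphi\colon\mathcal V\to\mathcal H$.

**BV operators.** A *BV operator* on $\mathcal V$ or $\mathcal H$ is a linear map $\Delta$ that lowers arity by one, preserves internal degree, and satisfies $\Delta^2=0$ and

$$
\Delta(\alpha\beta)-(\Delta\alpha)\beta-(-1)^p\alpha\,\Delta\beta=(-1)^{p-1}\{\alpha,\beta\}. \tag{4}
$$

Given (4), the seven-term relation is a restatement of (3). To express everything in terms of total degree, multiply $\alpha\beta$ by $(-1)^{|\alpha|q}$ and $\{\alpha,\beta\}$ by $(-1)^{|\alpha|(q-1)}$, and leave $\Delta$ unchanged.

**Total divergences.** A *total divergence* in $\mathcal D^n$ is a finite sum of operators $(Y+\operatorname{div}Y)\circ R$, with $Y\in L$ and $R\in\mathcal D^n$. Write $Q\equiv Q'$ if $Q-Q'$ is a total divergence.

**Theorem.**

**(a)** *The map $\varphi\colon\mathcal V\to\mathcal H$ is an isomorphism of Gerstenhaber algebras.*

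**(b)** *For each $P\in\mathcal D^{n+1}$ there is a unique $\Delta P\in\mathcal D^n$ such that, as operators in $a_0,\dots,a_n$,*

$$
a_0\,(\Delta P)(a_1,\dots,a_n)\equiv-\sum_{i=0}^n(-1)^{ni}P(a_i,\dots,a_n,a_0,\dots,a_{i-1}). \tag{5}
$$

*With $\Delta=0$ on $\mathcal D^0$, this operator anticommutes with $\delta$ and induces a BV operator on $\mathcal H$.*

**(c)** *There is a unique BV operator $\Delta_v$ on $\mathcal V$ with $\Delta_vX=\operatorname{div}X$ for $X\in L$. It satisfies $\Delta\circ\operatorname{hkr}=\operatorname{hkr}\circ\,\Delta_v$. In particular, $\varphi$ is an isomorphism of BV algebras.*

These are the BV structures of [CFL], up to sign conventions. On $\mathcal V$ this follows from the uniqueness in (c). On $\mathcal D$, that paper uses the pairing $\langle f,g\rangle=\int_Nfg\,v$. Total divergences integrate to zero, so integrating (5) gives the equation that defines its operator $\Delta_\beta$.

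## 3. The Euler operator and the proof of (a)

For $f\in A$, put $\iota_f=-\{f,\cdot\}$ on $\mathcal V$, $\mathcal D$ and $\mathcal H$. On cochains,

$$
(\iota_fP)(a_1,\dots,a_n)=\sum_{j=0}^n(-1)^jP(a_1,\dots,a_j,f,a_{j+1},\dots,a_n),
$$

and $\iota_f$ anticommutes with $\delta$ because $\delta f=0$.

There are finitely many homogeneous $x^k\in A$ and $X_k\in L$, with $|X_k|=-|x^k|$, such that

$$
Y=\sum_kY(x^k)\,X_k\qquad\text{for all }Y\in L. \tag{6}
$$

To construct them, take a finite atlas and a subordinate partition of unity. For each chart, with coordinates $z^i$ and partition function $\chi$, choose a cutoff $\eta$ supported in the chart and equal to $1$ near $\operatorname{supp}\chi$. The pairs $(\eta z^i,\chi\partial_i)$ contribute $\chi Y$ to the sum in (6).

Define the *Euler operator* on $\mathcal V$, $\mathcal D$ and $\mathcal H$ by

$$
Ec=\sum_k\bigl(x^k\{X_k,c\}-\{x^kX_k,c\}\bigr).
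$$

In all three algebras, functions are central and the bracket with a vector field is a derivation of the product. Hence $E$ is a derivation. It vanishes on $A$. On $\mathcal D$ it commutes with $\delta$, because functions and vector fields are cocycles.

In $\mathcal V$ and $\mathcal H$, the Leibniz rule gives

$$
-\{x^kX_k,c\}=\{c,x^kX_k\}=\{c,x^k\}X_k+(-1)^{|c||x^k|}x^k\{c,X_k\}=\{c,x^k\}X_k-x^k\{X_k,c\}.
$$

Therefore

$$
Ec=\sum_k\{c,x^k\}\,X_k\qquad\text{in }\mathcal V\text{ and in }\mathcal H. \tag{7}
$$

**Lemma 1.**

(i) *If $c\in\mathcal V^n$, $n\ge1$, and $\iota_fc=0$ for all $f\in A$, then $c=0$.*

(ii) *In $\mathcal D$ we have $(E-m)F_m\subset F_{m-1}$.*

*Proof.* (i) By (6) and (7), $E$ is the identity on $L$. Since $E$ is a derivation, $Ec=nc$. The hypothesis and (7) give $Ec=0$.

(ii) Since $E$ is a derivation vanishing on $A$, it suffices to treat a single composite of $m$ vector fields. For $P\in\mathcal D^1$, the definition of $E$ reads

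$$
EP=\sum_k[P,x^k]\circ X_k,
$$

where square brackets denote graded commutators of operators. Thus $E(\mathrm{id})=0$. For $Y\in L$, using (6) in the second line,

$$
\begin{aligned}
E(Y\circ P)&=Y\circ EP+\sum_k(-1)^{|P||x^k|}\,Y(x^k)\,P\circ X_k\\
&=Y\circ EP+Y\circ P+\sum_k(-1)^{|P||x^k|}\,Y(x^k)\,[P,X_k].
\end{aligned}
$$

If $P$ is a composite of $m-1$ vector fields, the last sum lies in $F_{m-1}$. Induction on $m$ finishes the proof. ∎

**Proof of (a).** Since $\mathcal H$ is graded commutative, $\varphi$ sends a wedge product of vector fields to the product of their classes. So $\varphi$ is multiplicative. It preserves brackets of functions and vector fields, and hence all brackets by (3).

We prove bijectivity by induction on the arity $n$. In arity zero, $\mathcal V^0=A=\mathcal H^0$. Let $n\ge1$.

*Injectivity.* If $\varphi(c)=0$, then $\varphi(\iota_fc)=\iota_f\varphi(c)=0$ for every $f$. By induction $\iota_fc=0$, so $c=0$ by Lemma 1(i).

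*Surjectivity.* For $c\in\mathcal H^n$, the classes $\{c,x^k\}$ have arity $n-1$ and so lie in the image of $\varphi$. By (7), $Ec$ lies in the image too.

Now let $P\in F_m$ be a cocycle of arity $n$, and use a second induction on $m$. If $m\ge1$, write

$$
P=\tfrac1mEP+\bigl(P-\tfrac1mEP\bigr).
$$

The class of the first term is in the image of $\varphi$. The second term is a cocycle in $F_{m-1}$ by Lemma 1(ii), so its class is in the image as well.

If $m=0$, then $P=f\mu_n$ for some $f\in A$. The cochain $\delta(f\mu_j)$ equals $f\mu_{j+1}$ for odd $j$ and $0$ for even $j$. So the cocycle $P$ is zero if $n$ is odd, and equals $\delta(f\mu_{n-1})$ if $n$ is even. ∎

**Remark.** The instance of the Leibniz rule behind (7) can be checked directly. For $f\in A$, $X\in L$ and $P\in\mathcal D^n$, put

$$
(hP)(a_1,\dots,a_{n-1})=\sum_{0\le i<j\le n-1}(-1)^{i+1}P(a_1,\dots,a_i,f,a_{i+1},\dots,Xa_j,\dots,a_{n-1}).
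$$

In $h\delta P$, the terms with $f$ outside $P$ give $-f(P\circ X)$. Those in which $f$ multiplies an adjacent argument telescope to $P\circ(fX)$. Those with $Xa_n$ outside $P$ give $-\{P,f\}X$. The remaining terms cancel $\delta hP$, because $X$ is a derivation. Hence

$$
(\delta h+h\delta)P=f\{X,P\}-\{fX,P\}-\{P,f\}X.
$$

Summed over the coordinate pairs $(z^i,\partial_i)$, this $h$ is essentially the operator from which De Wilde and Lecomte build their local homotopy [DWL]; compare [Gz, §4].

## 4. Connes' operator

The relation $\equiv$ is preserved by permuting arguments, by substituting a product of two arguments into a slot, and by fixing an argument. Indeed, these operations preserve $\mathcal D$ and commute with applying $Y+\operatorname{div}Y$ to the output.

For $P\in\mathcal D^n$, put $\widetilde P(a_0,\dots,a_n)=a_0P(a_1,\dots,a_n)$. The next lemma is integration by parts; compare [CFL, §4] and [W, §2].

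**Lemma 2.** *For each $Q\in\mathcal D^{n+1}$ there is a unique $P\in\mathcal D^n$ with $Q\equiv\widetilde P$.*

*Proof.* For $Y\in L$, $U\in\mathcal D^1$ and $R\in\mathcal D^n$, expanding $(Y+\operatorname{div}Y)\circ(UR)$ gives

$$
(Y\circ U)\,R\equiv-\,U\,\bigl((Y+\operatorname{div}Y)\circ R\bigr).
$$

Repeating this removes all derivatives from the first argument, which proves existence.

Suppose $\widetilde P\equiv0$. Fix $a_1,\dots,a_n$, and put $g=P(a_1,\dots,a_n)$. Multiplication by $g$ is then a total divergence in $\mathcal D^1$. By (2), in each chart we have $\rho g=\sum_i\partial_i\circ R_i$ for some differential operators $R_i$. Every differential operator in the chart has a unique expression $\sum_I\partial^I\circ g_I$, with the coefficient functions on the right. Comparing the terms with $I=0$ gives $\rho g=0$. Since $\rho$ is invertible, $P=0$. ∎

Thus (5) defines $\Delta$ uniquely.

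**Lemma 3.** *For $X\in L$ and $f\in A$, the following hold on $\mathcal D$:*

$$
\Delta X=\operatorname{div}X,\qquad \Delta\delta=-\delta\Delta,\qquad \Delta\iota_f=-\iota_f\Delta.
$$

*Proof.* The first identity follows from $-Xa_0\equiv(\operatorname{div}X)a_0$.

For the others, consider three operators on tensors $(a_0,\dots,a_n)$:

$$
\begin{aligned}
b(a_0,\dots,a_n)&=\sum_{i=0}^{n-1}(-1)^i(a_0,\dots,a_ia_{i+1},\dots,a_n)+(-1)^n(a_na_0,a_1,\dots,a_{n-1}),\\
S_f(a_0,\dots,a_n)&=\sum_{j=0}^n(-1)^j(a_0,\dots,a_j,f,a_{j+1},\dots,a_n),\\
B(a_0,\dots,a_n)&=\sum_{i=0}^n(-1)^{ni}(1,a_i,\dots,a_n,a_0,\dots,a_{i-1}).
\end{aligned}
$$

Precomposition with each of them, denoted by a star, preserves $\equiv$. By the definitions,

$$
\widetilde{\delta P}=b^*\widetilde P,\qquad
\widetilde{\iota_fP}=S_f^*\widetilde P,\qquad
\widetilde{\Delta P}\equiv-B^*\widetilde P.
$$

By Lemma 2, it suffices to show that $B$ anticommutes with $b$ and with $S_f$.

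For $b$, this is Connes' classical computation. Let $t$ be the signed cyclic shift, let $T=1+t+\dots+t^n$, let $s$ insert $1$ in front, and let $b'$ be $b$ without its last term. By inspection, $B=sT$, $bs=1-t-sb'$ and $(1-t)T=0$. The standard identity $b'T=Tb$ [L, Lemma 2.1.1] then gives $bB=-sb'T=-Bb$.

For $S_f$, both $BS_f$ and $S_fB$ send $(a_0,\dots,a_n)$ to a signed sum of tensors $(1,w)$. In both sums, $w$ runs exactly once through the orderings of the letters $f,a_0,\dots,a_n$ in which the $a_i$ keep their cyclic order. In $BS_f$, the coefficient is the sign of $w$ as a permutation of $(a_0,f,a_1,\dots,a_n)$. In $S_fB$, it is the sign of $w$ as a permutation of $(f,a_0,a_1,\dots,a_n)$. These signs are opposite. ∎

## 5. The BV identities

**Proof of (b).** By Lemma 3, $\Delta$ descends to $\mathcal H$ and anticommutes there with every $\iota_f$. By (a), we may identify $\mathcal H$ with $\mathcal V$. Lemma 1(i) then says:

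> (∗) A class of positive arity that is annihilated by every $\iota_f$ is zero.

Let

$$
K(\alpha,\beta)=\Delta(\alpha\beta)-(\Delta\alpha)\beta-(-1)^p\alpha\,\Delta\beta+(-1)^p\{\alpha,\beta\}
$$

be the defect in (4). It has arity $p+q-1$, so it vanishes if $p+q=0$. If $p+q=1$, it vanishes by the first identity in (1):

$$
K(f,X)=K(X,f)=\operatorname{div}(fX)-f\operatorname{div}X-Xf=0.
$$

The Leibniz and Jacobi identities give

$$
\iota_f(\alpha\beta)=(\iota_f\alpha)\beta+(-1)^p\alpha\,\iota_f\beta,\qquad
\iota_f\{\alpha,\beta\}=\{\iota_f\alpha,\beta\}-(-1)^p\{\alpha,\iota_f\beta\}.
$$

Applying these and $\iota_f\Delta=-\Delta\iota_f$ to each of the four terms of $K$, we obtain

$$
\iota_fK(\alpha,\beta)=-K(\iota_f\alpha,\beta)-(-1)^pK(\alpha,\iota_f\beta).
$$

Induction on $p+q$ and (∗) now give $K=0$.

The operator $\Delta^2$ vanishes in arities $0$ and $1$. In arity $2$, equations (4) and (1) give

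$$
\begin{aligned}
\Delta^2(XY)&=\operatorname{div}\bigl((\operatorname{div}X)Y-(\operatorname{div}Y)X+[X,Y]\bigr)\\
&=Y\operatorname{div}X-X\operatorname{div}Y+\operatorname{div}[X,Y]=0.
\end{aligned}
$$

Since $\Delta^2$ commutes with every $\iota_f$, induction and (∗) show that it vanishes in all higher arities. ∎

**Proof of (c).** By (a), (b) and Lemma 3, $\Delta_v=\varphi^{-1}\Delta\varphi$ is a BV operator on $\mathcal V$ that extends $\operatorname{div}$. By (4), any such operator satisfies the recursion

$$
\Delta_v(Y\wedge c)=(\operatorname{div}Y)\,c-Y\wedge\Delta_vc+\{Y,c\}.
$$

It is therefore unique. Solving the recursion shows that it is the usual divergence of multivector fields:

$$
\begin{aligned}
\Delta_v(Y_1\wedge\dots\wedge Y_n)={}&\sum_i(-1)^{i-1}(\operatorname{div}Y_i)\,Y_1\wedge\cdots\widehat{Y_i}\cdots\wedge Y_n\\
&+\sum_{i<j}(-1)^{i+j-1}[Y_i,Y_j]\wedge Y_1\wedge\cdots\widehat{Y_i}\cdots\widehat{Y_j}\cdots\wedge Y_n.
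\end{aligned}
$$

Thus $\varphi$ is an isomorphism from the divergence BV algebra to the BV algebra defined by Connes' operator. This is the theorem of [CFL].

It remains to prove the equality on cochains. Let $c\in\mathcal V^{n+1}$, and put

$$
Q=\Delta\operatorname{hkr}(c)-\operatorname{hkr}(\Delta_vc).
$$

We have just shown that $Q$ is a coboundary. For the alternating cochain $P=\operatorname{hkr}(c)$, the right side of (5) is $-(n+1)P(a_0,\dots,a_n)$. By uniqueness in Lemma 2, $\Delta P$ is alternating, and hence so is $Q$. Therefore

$$
n!\,Q(a_1,\dots,a_n)=\iota_{a_n}\cdots\iota_{a_1}Q.
$$

Contractions preserve coboundaries, and the only coboundary of arity zero is $0$. Hence $Q=0$. ∎
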